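\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Superfactorially many central configurations in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every large $n$ there is an open set of positive masses for which the Newtonian $n$-body problem in $\RR^3$ has at least $(cn^2/\log^3 n)^n=(n!)^{2-o(1)}$ classes of nondegenerate central configurations. Thus the number of central configurations admits no bound of the form $C^n n!$. The main step is to construct a central configuration of $B$ bodies in whose field a massless particle has at least a constant times $B^2/\log B$ equilibria. We also show that, when the dimension is unrestricted, the maximal number of nondegenerate classes is $e^{\Theta(n^2)}$.
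\end{abstract}

\maketitle

\section{Introduction}

How many central configurations can $n$ positive masses have? The question goes back to Wintner \cite[\S 360]{Wintner} and Smale \cite{Smale70}. Its finiteness part, in the plane, is Smale's sixth problem \cite{Smale98}. Finiteness is known for four bodies \cite{HM} and for five bodies with generic masses \cite{AK,HJ}, and a proof for all positive masses in the planar five-body problem appears in the recent preprint \cite{LiuLiu}. This paper concerns the quantitative part of the question, namely how fast the number can grow with $n$.

Given masses $m_1,\dots,m_n>0$, a \emph{central configuration} in $\RR^d$, with its center and scale normalized, is a critical point $q\in(\RR^d)^n$ of
\[
F(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}+\frac12\sum_i m_i|q_i|^2 .
\]
Equivalently,
\begin{equation}\label{eq:cc}
q_i=\sum_{j\ne i}m_j\frac{q_i-q_j}{|q_i-q_j|^3},\qquad i=1,\dots,n .
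\end{equation}
As usual, the bodies are labeled, and a \emph{class} is an orbit of $O(d)$. A class is \emph{nondegenerate} if the kernel of the Hessian of $F$ is the tangent space to the orbit. Let $\cC_d(n)$ be the maximum, over all positive masses, of the number of nondegenerate classes.

Moulton \cite{Moulton} showed that there are always $n!/2$ collinear classes. Further lower bounds have come from Morse theory \cite{Pacella,McCord,Merkel} and from Xia's method of adding small masses one at a time \cite{Xia}. All the lower bounds we know of, in the plane or in space, are at most $C^n n!$ for an absolute constant $C$. This is the size one gets from exponentially many shapes, each labeled in all possible ways. It is also what Xia's method gives if each new body has $O(n)$ places to go. The upper bounds of B\'ezout type, on the other hand, have size $e^{O(n^2)}$.

This gap leaves open whether the factorial is the true order of growth, up to an exponential factor. We show that in space it is not.

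\begin{thm}\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large $n$,
\[
\cC_3(n)\ \ge\ \left(\frac{c\,n^2}{\log^3 n}\right)^{n}=(n!)^{2-o(1)} .
\]
This many nondegenerate, nonplanar classes exist for a nonempty open set of masses.
\end{thm}

The theorem rests on a result about the restricted problem. An \emph{equilibrium} of a central configuration $q$ is a position at which a massless particle satisfies \eqref{eq:cc}, that is, a critical point of
\[
V_q(x)=\sum_j\frac{m_j}{|x-q_j|}+\frac12|x|^2 .
\]

\begin{thm}\label{thm:restricted}
For every sufficiently large odd $N$ and every $k\ge1$, there is a nondegenerate central configuration of at most $N\log N+k+2$ positive masses, spanning $\RR^3$, that has at least $kN$ nondegenerate equilibria.
\end{thm}

\begin{remark}
Taking $k\approx N\log N$ gives $B$ bodies with at least a constant times $B^2/\log B$ equilibria. The planar version of this counting problem is studied in \cite{ACLPR}, where the examples have linearly many equilibria. A polygon with small charges on its axis also appears in the recent counterexample to Maxwell's conjecture \cite{ABK}. In that problem the charges may be placed at will. Here the bodies must themselves satisfy \eqref{eq:cc}, and this is the main difficulty.
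\end{remark}

If the dimension may grow with $n$, a simpler construction shows that the B\'ezout-type bound has the correct logarithmic order.

\begin{thm}\label{thm:high}
As $n\to\infty$,
\[
2^{\,n^2/4-O(n\log n)}\ \le\ \max_{d<n}\cC_d(n)\ \le\ 7^{\,3n^2/2}.
\]
\end{thm}

We do not determine the order of $\log \cC_3(n)$, and we obtain nothing new in the plane.

The plan of the proof of Theorem \ref{thm:restricted} comes from Lundberg's work on the valence of harmonic polynomials \cite{Lundberg}. There a small term $\e z^N$ confines the zeros to $N$ lines, and a single polynomial $q$ supplies many zeros on each line, by a count that is stable under the perturbation. The number of zeros is therefore a product, and it can far exceed the number of parameters. In our setting, regular $N$-gons around an axis single out $N$ half-planes, and a single chain of $k$ bodies on the axis supplies $k$ equilibria in each half-plane. In \cite{Lundberg} the polynomial is random and its zeros are counted in expectation. The constraint \eqref{eq:cc} prevents us from sampling the bodies freely, so we replace that step by a recursion.

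The recursion follows one number, the second derivative $\tau$ of $V_q$ along the axis at an equilibrium on the axis. If $0<\tau<1$, a tiny body placed at this equilibrium creates $N$ equilibria around the axis. It also creates a new equilibrium on the axis, where $\tau$ is tripled. To repeat this $k$ times we must start with $\tau$ positive and exponentially small in $k$. A tiny $N$-gon lowers $\tau$ by about $1/\log N$, and a tiny pair of bodies provides a continuous parameter. Hence $O(\log N)$ polygons and one pair bring $\tau$ as close to $0$ as we wish, at a cost that does not depend on $k$.

\begin{remark}
The continuation of small masses and of small clusters is due to Xia \cite{Xia} and Moeckel \cite{Moeckel97}. The Fourier analysis of a ring goes back to Maxwell \cite{Maxwell}, and the positivity argument in Lemma \ref{lem:twist} is of the kind used for nested polygons by Moeckel and Sim\'o \cite{MS}. We prove the versions that we need.
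\end{remark}

Section \ref{sec:prelim} describes the building blocks. Theorems \ref{thm:main} and \ref{thm:restricted} are proved in Section \ref{sec:main}, and Theorem \ref{thm:high} in Section \ref{sec:high}. Section \ref{sec:concl} contains some remarks and open questions.

\section{Symmetric configurations and clusters}\label{sec:prelim}

Fix an odd integer $N\ge3$. The \emph{axis} is the $x_3$-axis in $\RR^3$, and $\Pi$ is the half-plane $\{x_2=0,\ x_1>0\}$. Let $G$ be the dihedral group generated by the rotation through $2\pi/N$ about the axis and the reflection $x_2\mapsto-x_2$. A \emph{ring} is the $G$-orbit of a point of $\Pi$, carrying $N$ equal masses. A configuration is \emph{symmetric} if it consists of rings and of bodies on the axis.

Each $g\in G$ permutes the bodies of a symmetric configuration $q$. We let $g$ act on $(\RR^3)^n$ by moving the points and then undoing this permutation. This orthogonal action preserves $F$ and fixes $q$, and its fixed points near $q$ are symmetric configurations. Write
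\[
(\RR^3)^n=W'\oplus W'',\qquad W'=\{v: gv=\det(g)\,v \text{ for all } g\in G\},\qquad W''=(W')^\perp .
\]
The vectors in $W'$ are the displacements that turn each ring about the axis by its own infinitesimal angle and leave the other bodies fixed. A linear map that commutes with $G$ preserves $W'$, $W''$ and the space of $G$-fixed vectors, which lies in $W''$.

Suppose that $q$ contains a ring. Then its orbit under $O(3)$ has dimension three. The infinitesimal rotation about the axis lies in $W'$, and those about horizontal axes span an irreducible two-dimensional subspace of $W''$. In particular, no nonzero infinitesimal rotation is fixed by $G$.

The first lemma disposes of all the angular directions at once.

\begin{lemma}\label{lem:twist}
Let $q$ be a symmetric central configuration that contains a ring.
\begin{enumerate}
\item[(a)] If the kernel of the Hessian of $F$ on $W''$ has dimension at most two, then $q$ is nondegenerate.
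\item[(b)] If $x\in\Pi$ is a nondegenerate critical point of $V_q|_\Pi$, then the $N$ points of its $G$-orbit are nondegenerate equilibria.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two distinct points of $\Pi$ and turn one of them about the axis through an angle $\theta$. Their reciprocal distance is $f(\theta)=(A-A'\cos\theta)^{-1/2}$ with $A>A'>0$. This is a power series in $\cos\theta$ with positive coefficients, so $f(\theta)=\sum_{j\ge0}b_j\cos j\theta$ with every $b_j>0$. Consequently
\begin{equation}\label{eq:laplace}
\frac{d^2}{d\theta^2}\Big|_{\theta=0}\ \sum_{l=0}^{N-1}f\Big(\theta+\frac{2\pi l}{N}\Big)=-N\sum_{j\ge1}(jN)^2b_{jN}<0 .
\end{equation}

For (a), turn the $i$th ring through an angle $\theta_i$. Only the interactions between different rings change. By \eqref{eq:laplace}, the Hessian on $W'$ is $-\sum_{i<j}w_{ij}(\theta_i-\theta_j)^2$ with all $w_{ij}>0$. Its kernel is spanned by the rotation of the whole configuration. The full kernel therefore has dimension at most three.

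For (b), the reflection shows that $x$ is a critical point of $V_q$ and that the mixed second derivatives involving $x_2$ vanish at $x$. By \eqref{eq:laplace}, the second derivative of $V_q$ along the horizontal circle through $x$ centered on the axis is negative. Hence $\partial_2^2V_q(x)<0$.
\end{proof}

A very small group of bodies near an equilibrium feels the remaining bodies only through the Hessian of $V_q$. This motivates the following definitions. For $\tau\in\RR$ put
\[
T_\tau=\diag(a,a,\tau),\qquad a=\frac{3-\tau}{2},
\]
and for masses $\mu_\alpha>0$ at points $\xi_\alpha$ put
\[
F_\tau(\xi)=\sum_{\alpha<\beta}\frac{\mu_\alpha\mu_\beta}{|\xi_\alpha-\xi_\beta|}+\frac12\sum_\alpha\mu_\alpha\langle T_\tau\xi_\alpha,\xi_\alpha\rangle,
\qquad
V_{\xi,\tau}(x)=\sum_\alpha\frac{\mu_\alpha}{|x-\xi_\alpha|}+\frac12\langle T_\tau x,x\rangle .
\]
For $\tau=1$ these are $F$ and $V_\xi$. For $0<\tau<1$, a \emph{$\tau$-cluster} is a symmetric critical point of $F_\tau$ at which the Hessian is nondegenerate on $W''$. Note that $\tau<1<a$ in this range.

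A \emph{site} of a $\tau$-cluster, or of a symmetric central configuration (the case $\tau=1$), is a critical point of $V_{\xi,\tau}$ on the axis. The Hessian at a site commutes with $G$, and it has trace $3$ because $1/|x|$ is harmonic. So it equals $T_{\tau'}$ for some $\tau'$, which we call the \emph{type} of the site.

\begin{lemma}\label{lem:axis}
Let $0<\tau<1$.
\begin{enumerate}
\item[(a)] A unit mass at the origin is a $\tau$-cluster. It has a site of type $3\tau$, and $V_{\xi,\tau}|_\Pi$ has a nondegenerate critical point.
\item[(b)] For each $\lambda\in(3,9)$ there is a $\tau$-cluster, consisting of two bodies on the axis, that has a site of type $\lambda\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\tau^{-1/3}$. In (a), the Hessian of $F_\tau$ is $T_\tau$, which is invertible. The function $1/|x|+\frac12\langle T_\tau x,x\rangle$ has a critical point at $(0,0,\ell)$ with Hessian
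\begin{equation}\label{eq:hill}
\diag(a-\tau,\ a-\tau,\ 3\tau).
\end{equation}
It has another at $(a^{-1/3},0,0)$, where the Hessian of its restriction to $\Pi$ is $\diag(3a,\tau-a)$.

In (b), place masses $1-\mu$ and $\mu$ at heights $-\mu\ell$ and $(1-\mu)\ell$. In terms of the center of mass $y$ and the difference $v=\xi_2-\xi_1$,
\[
F_\tau=\frac12\langle T_\tau y,y\rangle+\mu(1-\mu)\Big(\frac1{|v|}+\frac12\langle T_\tau v,v\rangle\Big),
\]
so the pair is a $\tau$-cluster by \eqref{eq:hill}. The point at distance $h\ell$ above the second body is a site exactly when
\[
(1-\mu)\big(1+h-(1+h)^{-2}\big)=\mu\,(h^{-2}-h).
\]
For each $h\in(0,1)$ this equation determines $\mu\in(0,1)$, continuously in $h$. The type of the site is
\[
\tau\Big(1+\frac{2(1-\mu)}{(1+h)^3}+\frac{2\mu}{h^3}\Big).
\]
As $h\to1$ we have $\mu\to1$, and the type tends to $3\tau$. As $h\to0$ we have $\mu/h^3\to3$, and the type tends to $9\tau$. The intermediate value theorem gives (b).
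\end{proof}

The third building block is a single ring. For integers $\nu$, set
\[
s_\nu=\frac14\sum_{l=1}^{N-1}\frac{\sin^2(\pi\nu l/N)}{\sin^3(\pi l/N)},
\qquad
\kappa=1+\frac{N}{2s_1}.
\]
Then $s_\nu$ is even and $N$-periodic in $\nu$. Comparison with the harmonic series gives
\begin{equation}\label{eq:kappa}
s_1=\frac{N}{2\pi}\big(\log N+O(1)\big),\qquad \kappa-1\sim\frac{\pi}{\log N}.
\end{equation}

\begin{lemma}\label{lem:ring}
Let $N$ be sufficiently large. For every $0<\tau\le1$, the ring of unit masses in the plane $x_3=0$ with radius $R=(s_1/a)^{1/3}$ is a $\tau$-cluster if $\tau<1$, and a nondegenerate central configuration if $\tau=1$. Its center is a site of type
\[
\phi(\tau):=3-\kappa(3-\tau).
\]
\end{lemma}

\begin{proof}
The attraction on each vertex points to the center and has size $s_1/R^2=aR$, so the ring is a critical point of $F_\tau$. At the center, the ring adds $NR^{-3}\diag(\frac12,\frac12,-1)$ to $T_\tau$. This multiplies $a$ by $\kappa$, which gives the stated type.

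We next show that
\begin{equation}\label{eq:snu}
s_\nu>3s_1\qquad\text{for } 2\le\nu\le N/2 .
\end{equation}
For $\nu=2$ we have $s_2=4s_1-\sum_l\sin(\pi l/N)\ge4s_1-N$, and \eqref{eq:kappa} applies. For $\nu\ge3$, keep only the terms $l$ and $N-l$ with $l\le N/(2\nu)$. Since $2x/\pi\le\sin x\le x$ on $[0,\pi/2]$,
\[
s_\nu\ \ge\ \frac{4\nu^2}{\pi^2}\cdot\frac{N}{2\pi}\sum_{l\le N/(2\nu)}\frac1l .
\]
For $3\le\nu\le\log N$ this is at least $(36/\pi^2-o(1))s_1$, and $36/\pi^2>3$. For $\nu>\log N$, the term $l=1$ alone contributes a constant times $N\log^2N$. This proves \eqref{eq:snu}.

To compute the Hessian, rescale the ring to radius one. This replaces $T_\tau$ by $\diag(s_1,s_1,t)$, where $t=s_1\tau/a\in(0,s_1]$. Identify the horizontal plane with $\mathbb C$, so that the vertices are $\omega^j$ with $\omega=e^{2\pi i/N}$. The second derivative of $1/|x|$ at a horizontal vector $x$, in a direction with horizontal part $u\in\mathbb C$ and vertical part $v$, is
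\[
\frac{|u|^2}{2|x|^3}+\frac{3\operatorname{Re}(u^2\bar x^2)}{2|x|^5}-\frac{v^2}{|x|^3}.
\]
Expand the displacements of the vertices as $u_j=\sum_\nu c_\nu\omega^{j\nu}$ and $v_j=\sum_\nu e_\nu\omega^{j\nu}$, with $\nu$ running modulo $N$. Sum over all pairs of vertices, using $\sin((1+\nu)x)\sin((1-\nu)x)=\sin^2x-\sin^2\nu x$ in the middle term. The Hessian form, divided by $N$, becomes
\[
\sum_\nu\Big(s_1+\frac{s_\nu}2\Big)|c_\nu|^2+\frac32\operatorname{Re}\sum_\nu(s_1-s_\nu)\,c_{1+\nu}c_{1-\nu}+\sum_\nu(t-s_\nu)|e_\nu|^2 .
\]

By \eqref{eq:snu} and $s_0=0$, the vertical part is nondegenerate when $\tau<1$. When $\tau=1$ its kernel is two-dimensional, given by $\nu=\pm1$.

In the horizontal part, $c_1$ contributes $3s_1(\operatorname{Re}c_1)^2$, whose kernel is the rotation of the ring. For $1\le\nu<N/2$, the pair $(c_{1+\nu},\overline{c_{1-\nu}})$ contributes the Hermitian form with matrix
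\[
\begin{pmatrix} s_1+\frac12s_{\nu+1}&\frac32(s_1-s_\nu)\\[3pt] \frac32(s_1-s_\nu)&s_1+\frac12s_{\nu-1}\end{pmatrix}.
\]
For $\nu=1$ this matrix is diagonal with positive entries. For $\nu\ge2$ we use
\[
\sin^2(\nu+1)x+\sin^2(\nu-1)x-2\sin^2\nu x=2\cos(2\nu x)\sin^2x ,
\]
which gives $s_{\nu+1}+s_{\nu-1}\le2s_\nu+2s_1$. The mean of the two positive diagonal entries is thus at most $\frac32s_1+\frac12s_\nu$. By \eqref{eq:snu} this is less than $\frac32(s_\nu-s_1)$, so the determinant is negative.

Hence the kernel is $W'$ when $\tau<1$, and it is three-dimensional when $\tau=1$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:restricted}}\label{sec:main}

The passage from equilibria to central configurations is Xia's continuation argument \cite{Xia}.

\begin{lemma}\label{lem:xia}
Suppose that a nondegenerate central configuration $q$ of $B$ bodies spans $\RR^d$ and has $E$ nondegenerate equilibria. Let $1\le r\le E$. Then for a nonempty open set of $B+r$ positive masses there are at least $E(E-1)\cdots(E-r+1)$ nondegenerate classes, all spanning $\RR^d$.
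\end{lemma}

\begin{proof}
The group $O(d)$ acts freely near $q$. Let $S$ be a small disc through $q$ orthogonal to the orbit. Distinct points of $S\times(\RR^d)^r$ lie in distinct orbits, and the nondegenerate critical points of the restriction of $F$ to this set represent nondegenerate classes.

Give mass $\e$ to each of $r$ new bodies $x_1,\dots,x_r$. Write the equations for a critical point on $S\times(\RR^d)^r$, and divide those for the new bodies by $\e$. The system extends smoothly to $\e=0$. There it says that $q'\in S$ is a critical point of the $B$-body function $F|_S$ and that $\nabla V_{q'}(x_j)=0$ for each $j$.

Every ordered choice of $r$ distinct nondegenerate equilibria of $q$ solves this limiting system. The Jacobian at such a solution is block triangular with invertible diagonal blocks. By the implicit function theorem, these finitely many solutions persist for small $\e>0$, and then for all nearby masses. They remain distinct and nondegenerate.
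\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:restricted}]
Let $k=\lfloor n/\log n\rfloor$, and let $N$ be an odd integer nearest to $n/\log^2n$. For large $n$, Theorem \ref{thm:restricted} provides $B\le3n/\log n$ bodies and $E=kN$ nondegenerate equilibria, where
\[
2n\le\frac{n^2}{2\log^3n}\le E\le n^2 .
\]
Lemma \ref{lem:xia} with $r=n-B$ yields at least
\[
(E/2)^{n-B}\ \ge\ (E/2)^n\,n^{-2B}\ \ge\ \big(e^{-6}E/2\big)^n
\]
nondegenerate, nonplanar classes.
\end{proof}

Theorem \ref{thm:restricted} follows from two further lemmas. The first allows us to insert a cluster at a site.

\begin{lemma}\label{lem:insert}
Let $q$ be a nondegenerate symmetric central configuration that contains a ring and has a site $p$ of type $\tau\in(0,1)$. Let $\xi$ be a $\tau$-cluster with masses $\mu_\alpha$. For all small $\e>0$ there is a nondegenerate symmetric central configuration $Q^\e$, made of the masses of $q$ and the masses $\e^3\mu_\alpha$, with the following properties.
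\begin{enumerate}
\item[(a)] If $V_q|_\Pi$ has at least $j$ nondegenerate critical points and $V_{\xi,\tau}|_\Pi$ has at least $j'$, then $V_{Q^\e}|_\Pi$ has at least $j+j'$ for small $\e$.
\item[(b)] If $\xi$ has a site of type $\tau'\ne0$, then $Q^\e$ has a site whose type tends to $\tau'$ as $\e\to0$.
\end{enumerate}
\end{lemma}

The second produces a site of arbitrarily small positive type with a bounded number of bodies.

\begin{lemma}\label{lem:small}
Let $N$ be sufficiently large. For every $\delta\in(0,1/3)$ there is a nondegenerate symmetric central configuration, consisting of two bodies on the axis and between $1$ and $\log N$ rings, that has a site of type in $(0,\delta)$.
\end{lemma}

We first explain how these lemmas finish the proof.

\begin{proof}[Proof of Theorem \ref{thm:restricted}]
Start with the configuration of Lemma \ref{lem:small} for $\delta=4^{-k}$. Use Lemma \ref{lem:insert} to insert the one-body cluster of Lemma \ref{lem:axis}(a) at its site. For small $\e$ this adds a nondegenerate critical point in $\Pi$. It also produces a site whose type is positive and less than four times the previous type. Insert another body at the new site, and continue until $k$ bodies have been added. Before the $j$th insertion the type lies in $(0,4^{j-1-k})\subset(0,1)$, so every step is allowed.

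The result is a nondegenerate symmetric central configuration $Q$ with at most $N\log N+k+2$ bodies, for which $V_Q|_\Pi$ has at least $k$ nondegenerate critical points. By Lemma \ref{lem:twist}(b), it has at least $kN$ nondegenerate equilibria. It spans $\RR^3$ because it contains a ring and two points of the axis.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:insert}]
The matrix $T_\tau$ is invertible. Hence, for $q'$ near $q$, the function $V_{q'}$ has a unique critical point $p(q')$ near $p$. It depends smoothly on $q'$, and $G$-equivariantly by uniqueness. Place the old bodies at $q'$ and the new ones at $p(q')+\e\xi'_\alpha$, with $\xi'$ near $\xi$. After the equations for the new bodies are divided by $\e$, the system \eqref{eq:cc} reads
\begin{align*}
q_i'-\sum_{j\ne i}m_j\frac{q_i'-q_j'}{|q_i'-q_j'|^3}-\e^3\sum_\alpha\mu_\alpha\frac{q_i'-p(q')-\e\xi'_\alpha}{|q_i'-p(q')-\e\xi'_\alpha|^3}&=0,\\
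\frac1\e\nabla V_{q'}\big(p(q')+\e\xi'_\alpha\big)-\sum_{\beta\ne\alpha}\mu_\beta\frac{\xi'_\alpha-\xi'_\beta}{|\xi'_\alpha-\xi'_\beta|^3}&=0 .
\end{align*}
Denote the left-hand side by $\Phi_\e(q',\xi')$. This map is $G$-equivariant. Since $\nabla V_{q'}(p(q'))=0$, it extends smoothly to $\e=0$.

At $\e=0$, the first group of components is $m_i^{-1}\nabla_iF(q')$, which does not involve $\xi'$. When also $q'=q$, the second group is $\mu_\alpha^{-1}\nabla_\alpha F_\tau(\xi')$. Thus $\Phi_0(q,\xi)=0$, and $D\Phi_0(q,\xi)$ is block triangular. Up to the mass factors, its diagonal blocks are the Hessian of $F$ at $q$ and the Hessian of $F_\tau$ at $\xi$.

Both blocks are invertible on $G$-fixed vectors. For the first, this holds because its kernel consists of infinitesimal rotations. For the second, it holds because fixed vectors lie in $W''$. The implicit function theorem in the space of fixed vectors gives symmetric solutions $(q^\e,\xi^\e)\to(q,\xi)$. These define $Q^\e$.

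On $W''$, the kernels of the two diagonal blocks have dimensions two and zero. So the kernel of $D\Phi_0(q,\xi)$ on $W''$ has dimension at most two, and the same holds for $D\Phi_\e(q^\e,\xi^\e)$ when $\e$ is small. For $\e>0$, the latter is the Hessian of $F$ at $Q^\e$, multiplied on both sides by invertible matrices that commute with $G$. By Lemma \ref{lem:twist}(a), $Q^\e$ is nondegenerate.

Finally, put $p^\e=p(q^\e)$, which is a point of the axis. As $\e\to0$, we have $V_{Q^\e}\to V_q$ in $C^2$ on compact sets that avoid $p$ and the bodies of $q$. We also have
\[
\e^{-2}\big(V_{Q^\e}(p^\e+\e y)-V_{q^\e}(p^\e)\big)\ \longrightarrow\ V_{\xi,\tau}(y)
\]
in $C^2$ on compact sets that avoid the bodies of $\xi$. Nondegenerate critical points survive $C^2$-small perturbations. Restricting both limits to $\Pi$ gives (a), because the first $j$ critical points stay away from $p$ while the other $j'$ tend to $p$.

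Restricting the second limit to the axis gives a critical point of $V_{Q^\e}$ along the axis, and by symmetry this point is a site. The rescaling preserves second derivatives, so its type tends to $\tau'$. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
By \eqref{eq:kappa} we may assume that $3(\kappa-1)<1/100$. The map $\phi$ of Lemma \ref{lem:ring} then satisfies
\[
0<\tau-\phi(\tau)<\tfrac1{100}\quad\text{for }0\le\tau<3,\qquad\text{and}\qquad\phi^j(\tau)=3-\kappa^j(3-\tau).
\]
By Lemmas \ref{lem:ring} and \ref{lem:insert}, inserting a ring at a site of type $\tau\in(0,1)$ produces a site of type arbitrarily close to $\phi(\tau)$, provided $\phi(\tau)\ne0$. Since $\phi$ is continuous, we can follow any finite orbit of $\phi$ in $(0,1)$ as closely as we like.

Let $j_1$ be the least integer with $\phi^{j_1}(1)<1/9$. Then $\phi^{j_1}(1)>1/10$. Begin with the central configuration of Lemma \ref{lem:ring}, whose site has type $\phi(1)$, and insert $j_1-1$ further rings. We obtain a site of some type $\tau_1\in(1/10,1/9)$.

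The numbers $\phi^{-j}(\delta/2)$, $j\ge0$, increase to $3$ in steps smaller than $1/100$. So there is $j_2$ such that $\sigma=\phi^{-j_2}(\delta/2)$ lies in $(1/3,9/10)$. Then $3<\sigma/\tau_1<9$. By Lemma \ref{lem:axis}(b), we can insert a pair of bodies on the axis and obtain a site of type arbitrarily close to $\sigma$. Inserting $j_2$ more rings gives a site of type close to $\delta/2$, and hence in $(0,\delta)$.

To count the rings, note that
\[
\kappa^{j_1}=\frac{3-\phi^{j_1}(1)}{2}<\frac32,\qquad \kappa^{j_2}=\frac{3-\delta/2}{3-\sigma}<\frac32 .
\]
Therefore $j_1+j_2\le2\log(3/2)/\log\kappa$. By \eqref{eq:kappa}, this is less than $\log N$ once $N$ exceeds an absolute constant.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

The upper bound is a standard application of Milnor's theorem \cite{Milnor}: a subset of $\RR^\nu$ defined by polynomial equations of degree at most $D$ has at most $D(2D-1)^{\nu-1}$ connected components. Introduce variables $u_{ij}=u_{ji}$ and replace \eqref{eq:cc} by the quartic equations
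\[
u_{ij}^2|q_i-q_j|^2=1,\qquad q_i=\sum_{j\ne i}m_ju_{ij}^3(q_i-q_j).
\]
A nondegenerate class is compact, and no other central configurations accumulate on it. With $u_{ij}=1/|q_i-q_j|$, it is therefore a union of components of this algebraic set. There are $\nu=dn+\binom n2\le 3n^2/2$ variables, so $\cC_d(n)\le7^{3n^2/2}$.

For the lower bound we use many lines through the origin. Let $B$ be large and even, and identify $\RR^{B-1}$ with the hyperplane of $\RR^B$ on which the coordinates sum to zero. Place masses $1/B$ at the vertices $q_j=(e_j-\mathbf 1/B)/\sqrt2$ of a regular simplex with unit edges. In terms of the mutual distances $r_{ij}$ and the center of mass $y$,
\[
F=\frac1{B^2}\sum_{i<j}\Big(\frac1{r_{ij}}+\frac{r_{ij}^2}2\Big)+\frac{|y|^2}2 .
\]
The function $1/r+r^2/2$ has a nondegenerate minimum at $r=1$, and a simplex is infinitesimally rigid. So $q$ is a nondegenerate central configuration.

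Let $\sigma\in\{\pm1\}^B$ have sum zero, and put $u=\sigma/\sqrt B$. For $t>0$, the distance from $tu$ to $q_j$ is $r_+$ or $r_-$ according to the sign of $\sigma_j$, where
\[
r_\pm^2=\frac{B-1}{2B}+t^2\mp\frac{2t}{\sqrt{2B}} .
\]
As $B\to\infty$, the function $V_q(tu)=\frac12(r_+^{-1}+r_-^{-1}+t^2)$ converges locally in $C^2$ to $(\frac12+t^2)^{-1/2}+\frac12t^2$. The limit has a nondegenerate minimum at $t=1/\sqrt2$. Hence $V_q(tu)$ has a nondegenerate critical point nearby. The line $\RR u$ is the fixed space of the permutations that preserve $\sigma$, so this point is an equilibrium.

Put $\Lambda=\frac12(r_+^{-3}+r_-^{-3})$. The equilibrium equation and the mean value theorem give
\[
\Lambda-1=\frac{r_+^{-3}-r_-^{-3}}{2t\sqrt{2B}}=\frac1B\cdot\frac{r_+^{-3}-r_-^{-3}}{r_-^2-r_+^2}=\frac{3}{2B}\,r_*^{-5}
\quad\text{for some } r_*\in(r_+,r_-).
\]
The orthogonal complement of $u$ splits into the vectors supported on $\{\sigma_j=1\}$ and those supported on $\{\sigma_j=-1\}$. By symmetry, the Hessian of $V_q$ acts on these two subspaces as scalars. The scalars are
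\[
1-\Lambda+\frac3{2B}\,r_\pm^{-5}=\frac3{2B}\big(r_\pm^{-5}-r_*^{-5}\big)\ne0 .
\]
We have thus found $E=\binom{B}{B/2}\ge2^B/(B+1)$ nondegenerate equilibria. With $B=2\lfloor n/4\rfloor$, Lemma \ref{lem:xia} gives
\[
\cC_{B-1}(n)\ge(E-n)^{n-B}=2^{\,n^2/4-O(n\log n)} . \qquad\qed
\]

\section{Concluding remarks}\label{sec:concl}

\subsection{Why the rings are needed}
It is tempting to start from a collinear central configuration, whose equilibria off the axis form circles, and to break these circles with one light polygon. This fails because there is only one circle. Indeed, suppose that two or more bodies lie on the axis, at heights $z_j$, and put $s=|x|^2$. Then
\[
V_q=\frac s2+\sum_jm_j\,(s-2z_jx_3+z_j^2)^{-1/2}
\]
is a strictly convex function of $(s,x_3)$ on the convex region $s>x_3^2$. So it has at most one critical point there. The rings in Lemma \ref{lem:small} serve to replace the isotropic term $|x|^2/2$ by a strongly anisotropic one, for which this convexity is lost.

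\subsection{The planar problem}
Our construction depends on the fact that a body on the axis is fixed by all of $G$, so that one body serves $N$ half-planes. In the plane, only one body can have this property. We do not know whether $\cC_2(n)\le C^nn!$. By Lemma \ref{lem:xia}, a negative answer would follow from nondegenerate, noncollinear planar central configurations of $B$ bodies with $E$ nondegenerate equilibria, with $E/B$ arbitrarily large and $B$ ranging over a sufficiently dense sequence.

\subsection{The exponent in space}
Theorems \ref{thm:main} and \ref{thm:high} give
\[
(2-o(1))\,n\log n\ \le\ \log\cC_3(n)\ \le\ O(n^2).
\]
It remains open whether $\cC_3(n)$ is bounded by a fixed power of $n!$. By Lemma \ref{lem:xia}, such a bound would force a polynomial bound on the number of nondegenerate equilibria of a nondegenerate spatial central configuration. Theorem \ref{thm:restricted} shows that the degree of that polynomial would have to be at least two.

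\end{document}
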